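\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{obs}[lem]{Observation}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\case}[1]{\medskip\noindent{\bf\boldmath #1}\par\smallskip}
\title{List colorings of 4-connected planar graphs with degree-truncated lists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and an integer $k$, put $f_k(v)=\min\{d(v),k\}$. Richter asked whether every 3-connected non-complete planar graph is $f_6$-list colorable. This is now known to be false: the least $k$ that works is 10 or 11. Cranston, Pruchnewski, Tuza and Voigt also posed the question for connectivity 4, where no smaller bound has been known.

We settle this case. Every 4-connected planar graph is $f_5$-list colorable, and 5 is best possible. The result follows from a strengthening of Thomassen's theorem on 5-list colorings. In any planar graph, lists of size 4 suffice on all vertices of degree 4 simultaneously, unless these vertices induce a component that is a triangle attached to its neighbors as in the octahedron.
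\end{abstract}

\section{Introduction}

List colorings go back to Vizing \cite{Vi} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. Each vertex $v$ of a graph $G$ is given a list $L(v)$, and an {\it $L$-coloring} is a proper coloring in which every vertex takes a color from its list. For a function $f$ on $V(G)$, we call $G$ {\it $f$-list colorable} if it has an $L$-coloring whenever $|L(v)|\ge f(v)$ for all $v$. All graphs in this paper are finite and simple.

Two classical theorems give sufficient list sizes. The first is for planar graphs, and Voigt \cite{Vo} showed that its constant is optimal.

\begin{theo}[\cite{Th}]\label{five}
Planar graphs are 5-list colorable.
\end{theo}

The second is for lists as large as the degrees. A {\it Gallai tree} is a connected graph whose blocks are complete graphs or odd cycles.

\begin{theo}[\cite{Bo,ERT,KSW}]\label{gallai}
Let $K$ be connected, with $|L(v)|\ge d(v)$ for all $v$. Then $K$ has no $L$-coloring if and only if $K$ is a Gallai tree and every block $B$ has a set $L(B)$, of size equal to the degree of $B$, such that each $L(v)$ is the disjoint union of the sets $L(B)$ with $v\in B$. In particular, $K$ is $L$-colorable if $|L(v)|>d(v)$ for some $v$.
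\end{theo}

To combine the two, put $f_k(v)=\min\{d(v),k\}$. Graphs that are $f_k$-list colorable are also called {\it degree-truncated $k$-choosable}.

\begin{prob}[Richter, see \cite{Hu}]
Is every 3-connected non-complete planar graph $f_6$-list colorable?
\end{prob}

Cranston, Pruchnewski, Tuza and Voigt \cite{CPTV} obtained positive results when the components formed by the vertices of degree less than $k$ are not too close to each other. They asked the question for every connectivity and every $k\ge5$, in the class of $K_5$-minor-free graphs. They singled out planar graphs of connectivity 3 or 4 as an open case \cite[Problems 2 and 3]{CPTV}.

Zhou, Zhu and Zhu \cite{ZZZ} answered Richter's question negatively. They showed that the least $k$ valid for all 3-connected non-complete planar graphs lies between 8 and 16. Jiang, Xu, Xu and Zhu \cite{JXXZ} narrowed the range to $9\le k\le12$, and by more recent work reported in \cite{Zh} the value is 10 or 11. The counterexamples in \cite{JXXZ,ZZZ} have vertices of degree 3. For 4-connected graphs we know of no earlier bound better than 11. We determine the exact value.

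\begin{theo}\label{main}
Every 4-connected planar graph is $f_5$-list colorable. Some 4-connected planar graphs are not $f_4$-list colorable.
\end{theo}

So Richter's question has a positive answer for 4-connected graphs, with one color to spare. By Wagner's theorem \cite{Wa}, 4-connected $K_5$-minor-free graphs are planar. Hence Problem 2 of \cite{CPTV} has a positive answer for connectivity at least 4 and all $k\ge5$, with no condition on distances. Table 1 summarizes the situation.

\begin{center}
{\bf Table 1:} least $k$ valid for all $r$-connected planar graphs\\ other than Gallai trees\\[1ex]
\begin{tabular}{|c|c|c|c|}\hline
$r$ & $1,2$ & $3$ & $4$\\ \hline
$k$ & none & 10 or 11 & 5 (Theorem \ref{main})\\ \hline
\end{tabular}
\end{center}

Connectivity is needed only to exclude one configuration. For $X\subseteq V(G)$, call a component of $G[X]$ {\it octahedral} if it is a triangle with exactly three neighbors, each adjacent to exactly two of its vertices.

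\begin{theo}\label{general}
Let $G$ be a planar graph and let $X$ be a set of vertices of degree at most 4 such that $G[X]$ has no octahedral component. If $|L(v)|\ge4$ for $v\in X$ and $|L(v)|\ge5$ for $v\notin X$, then $G$ is $L$-colorable.
\end{theo}

The case $X=\emptyset$ is Theorem \ref{five}. Earlier results allow lists of size 4 on vertices that are far apart \cite{DLM}, or on a suitably chosen set of $0.06|V(G)|$ vertices \cite{DS}. In Theorem \ref{general} the vertices of $X$ may be adjacent and may make up most of the graph. The exception cannot be dropped.

Our proof builds on Thomassen's induction \cite{Th}, which reserves two colors for a vertex of the outer cycle, and on the correspondence colorings of Dvo\v{r}\'ak and Postle \cite{DP}. Adding edges between the neighbors of a low-degree component is an idea from \cite{CPTV}, and such components are viewed as constraints on faces in \cite{JXXZ,ZZZ}. We regard a vertex of degree 4 as a constraint on a quadrilateral face. Thomassen's induction breaks down at such a face once three of its vertices lie on the outer cycle. The main new point is that these faces can be confined to the vicinity of a single interval of the outer cycle, in which all but one of the uncolored vertices have a spare color.

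Section 2 introduces the constraints and Section 3 contains the induction. In Section 4 we reduce larger components of $G[X]$ to single vertices and prove Theorem \ref{general}. Section 5 gives Theorem \ref{main} and the examples, and Section 6 lists open problems.

\section{Observations}

From now on an edge $uv$ carries a matching between $L(u)$ and $L(v)$. Matched colors {\it conflict}, and all other pairs of colors are {\it compatible}. An edge is {\it empty} if its matching is empty. In ordinary list coloring, equal colors are matched.

A {\it square} of a plane graph is a face $Q$ bounded by a 4-cycle, together with a set of four {\it names}. At each vertex of $Q$, some colors are given distinct names from this set. These colors are {\it live} in $Q$, and the others are {\it dead}. We require the following.
\begin{itemize}
\item[(S1)] On each edge of $Q$, two live colors conflict if and only if they have the same name.
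\item[(S2)] Let $pcr$ be a path on $Q$ such that $c$ has a name in common with $p$ and a name in common with $r$. If a dead color of $c$ conflicts with a live color of $p$ and with a live color of $r$, then these two have the same name.
\end{itemize}
A choice of colors {\it violates} $Q$ if the four vertices have live colors with four different names. A {\it coloring} is a choice of colors that has no conflict and violates no square. The model is a deleted vertex of degree 4, whose list is the set of names.

If three vertices of $Q$ are colored, at most one color of the fourth violates $Q$. If two are colored, we can make a violation impossible by deleting at most two colors at a third.

Deleting colors preserves (S1) and (S2). So does the following device. Suppose that a neighbor $p$ of $v$ has a single color, compatible with all colors of $v$. We may add to $L(v)$ a {\it dummy} color that conflicts only with the color of $p$ and is dead in every square. No coloring uses it.

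Now let $Q=pcrw$ be a square with $|L(c)|=3$. A triple of colors for $p,r,w$ is {\it stuck} if every color of $c$ conflicts with the color of $p$ or $r$, or else violates $Q$.

\begin{lem}\label{corner}
Either all stuck triples have the same color at $w$, or their pairs of colors at $p$ and $r$ form a matching.
\end{lem}

\pf In a stuck triple, $p$ and $r$ conflict with two different colors of $c$. The third color of $c$ and the colors of $p,r,w$ are live, with four different names.

If $c$ has no dead color, then by (S1) the names at $p,c,r$ are the three names of $L(c)$. This determines the color of $w$. If $c$ has two dead colors, then $p$ and $r$ conflict with these two. There are at most two such pairs, and they form a matching.

Suppose that $c$ has one dead color $\delta$. One of $p,r$ conflicts with $\delta$, and the other has the name of a live color of $c$. So the names at $p,c,r$ are the two names of $L(c)$ and the name of a color that conflicts with $\delta$. If stuck triples of both kinds exist, then (S2) shows that this last name is the same for both. Again the color of $w$ is determined. \qed

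\begin{obs}\label{free}
We can choose colors for $p$ and $r$ that lie in no stuck triple, provided that {\rm (a)} each of them has two options, or {\rm (b)} $r$ is already colored and $p$ has three options.
\end{obs}

It suffices that the two colors together conflict with at most one color of $c$. If this failed for all four pairs in (a), then $c$ would have four colors. In (b), take two colors of $c$ compatible with $r$, and an option for $p$ compatible with both.

\section{Plane graphs with squares}

Let $G$ be a 2-connected plane graph with outer cycle $C$, in which every inner face is a triangle or a square. Fix an edge $xy$ of $C$, the {\it root}. The lists of $x$ and $y$ are single compatible colors. The other vertices of $C$ have at least three colors, and the vertices off $C$ have at least five. A vertex of $C-\{x,y\}$ is {\it poor} if it has exactly three colors, and {\it rich} otherwise.

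A square containing the edge $xy$ is the {\it root square}. A {\it corner} is any other square with at least three vertices on $C$. An {\it interval} is a set of consecutive vertices of $C$; it may be empty or all of $C$.

\begin{theo}\label{core}
The graph $G$ has a coloring if the following conditions hold.
\begin{itemize}
\item[{\rm (H1)}] No corner has four vertices on $C$, and some interval $I$ with at most one poor vertex meets every corner.
\item[{\rm (H2)}] The root square, if there is one, has at most one poor vertex.
\end{itemize}
\end{theo}

\pf Take a counterexample in which the number of vertices plus the number of squares is smallest. Clearly $G$ is not a triangle. We often use the following remark.
\begin{itemize}
\item[$(\dagger)$] If every square has at most two vertices on the outer cycle other than a fixed vertex $v$ of that cycle, then (H1) and (H2) hold with $I=\{v\}$.
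\end{itemize}

\case{(1) $C$ has no chord, every triangle bounds a face, and no square has a diagonal.}

A chord splits $G$ into two parts. Color the part containing $xy$, and then the other part with the chord as its root. In both parts use the restriction of $I$. The second root square has at most three vertices on $C$, so it satisfies (H2).

If a triangle other than $C$ has vertices inside, color $G$ without them. Then color the inside by $(\dagger)$, using one edge of the triangle as the root and giving the third vertex its color and two dummies.

If a square has a diagonal, both resulting triangles bound faces. Then $G$ has four vertices, and we color greedily, taking the inner vertex last. This proves (1).

\medskip
If a square has four vertices on $C$, then it is the root square and $G=C$. By (H2) we can color greedily, taking a rich vertex last. So this does not occur. If a square has three vertices on $C$, they form a subpath $pcr$ of $C$, and $c$ has degree 2. We call $c$ the {\it middle} and the fourth vertex the {\it apex}. The middle lies in no other square, and the middle of a corner is neither $x$ nor $y$.

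\case{(2) Every corner has a poor middle, and its stuck triples all have the same color at the apex.}

Otherwise delete the middle $c$ and join $p$ to $r$. The new edge is empty if $c$ is rich, and carries the matching of Lemma \ref{corner} if $c$ is poor. The smaller graph satisfies the hypotheses with the interval $I-c$, and its coloring extends to $c$.

We call this color at the apex the {\it forbidden color} of the corner.

\case{(3) The root square.}

Suppose that the root square has three vertices on $C$. By symmetry it is $dyxw$, with middle $y$. Let $D$ be the set of colors of $d$ that are compatible with $y$.

If some color of $D$ makes a violation of this square impossible, give it to $d$. Delete $y$, add an empty edge $xd$ as the new root, and use the interval $I-y$. This colors $G$.

Hence $x$ and $y$ are live with different names, and $D$ consists of two live colors with the other two names. In particular, $d$ is poor. By (S1), the root square is not violated if the color of $w$ is compatible with both colors of $D$.

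\case{(4) No square has three vertices on $C$.}

Suppose otherwise. Let $w$ be the apex of a corner. If there is no corner, let $w$ be the apex of the root square and take $I=\emptyset$. Let $Q_i=p_ic_ir_iw$, $1\le i\le t$, be the corners with apex $w$, and let $\omega_i$ be their forbidden colors. We choose the notation so that $p_1,c_1,r_1,\dots,p_t,c_t,r_t$ occur in this order on the path $C-xy$ from $x$ to $y$; possibly $r_i=p_{i+1}$. Each $c_i$ is either the poor vertex of $I$, or lies outside $I$ next to one of its ends. Thus $t\le3$.

Delete $c_1,\dots,c_t$. If the root square is as in (3), with this apex $w$, then delete $y$ as well. What remains of $C$ is a union of {\it arcs}. What remains of $G$ is a union of {\it sectors}, which pairwise share only $w$. Each sector is bounded by an arc and $w$, or is a single edge.

A square of a sector that contains $w$ has at most two vertices on $C$. Moreover, for every arc $A$, the set $(I\cap A)\cup\{w\}$ is an interval of the boundary of its sector. Indeed, if $t\ge1$ then $I$ meets $Q_1$, so every component of $I\cap A$ contains an end of $A$. Minimality therefore gives the following.
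\begin{itemize}
\item[$(*)$] In a sector not containing the edge $xy$, any compatible colors of $w$ and one end of the arc extend to a coloring. (If the sector contains $x$, this end must be $x$.)
\end{itemize}

{\bf (4a) The vertex $y$ was not deleted.} Then $t\ge1$. Let $A$ be the arc containing $xy$, and delete $\omega_1$ and $\omega_t$ from $L(w)$. The sector of $A$ satisfies (H2), since its root square has at most three vertices on its boundary. It also satisfies (H1) with the interval $(I\cap A)\cup\{w\}$, unless both $w$ and a vertex of $I\cap A$ are poor. In that case $t\ge2$ and $I$ contains no $c_i$. As $I$ meets both $Q_1$ and $Q_t$, we have $I=A$. Then we use the interval $A$ itself, which meets every corner of the sector.

So we can color this sector. Color the other sectors by $(*)$. If $t=3$, first choose the colors of $p_2$ and $r_2$ by Observation \ref{free}(a). Now no $Q_i$ has a stuck triple, and the coloring extends to all $c_i$.

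\smallskip
{\bf (4b) The vertex $y$ was deleted.} Give $w$ a color that is compatible with $x$ and with both colors of $D$, and that differs from $\omega_1$ if $t\ge1$. At most four colors are excluded. Replace $L(d)$ by $D$ and a dummy. This takes care of the root square and of $Q_1$. Color the sector containing $x$ by $(*)$.

There are $t$ further sectors, which we also color by $(*)$. If $t\ge2$, choose the colors of $p_t$ and $r_t$ by Observation \ref{free}(a), and color their two sectors. If $t=3$, it remains to handle $Q_2$ and the sector of $p_2$. In this case $I$ contains one middle, and the other two lie next to its ends. The poor vertex $d$ is not a middle, so $d\notin I$. Hence $I$ is the path strictly between $c_1$ and $c_3$, its poor vertex is $c_2$, and $p_2$ is rich. Thus $p_2$ has three colors compatible with $w$, and Observation \ref{free}(b) applies.

\case{(5) No square has two opposite vertices on $C$.}

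Suppose that $Q=parc$ has $p,r\in V(C)$. By (4), $a$ and $c$ are off $C$. The square separates $G$ into a part $G_1$, which contains $xy$ and (say) $a$, and a part $G_2$, which contains $c$. They share only $p$ and $r$.

Consider the pairs $(\alpha,\beta)$ of live colors of $p$ and $r$ with different names. Let $M$ be the set of those that do not extend to a coloring of $G_2$ in which $c$ is dead in $Q$. We claim that $M$ is a matching.

By symmetry, suppose that $(\alpha,\beta),(\alpha,\beta')\in M$ with $\beta\ne\beta'$. The colors $\alpha,\beta,\beta'$ have three different names. If one of them conflicts with a dead color of $c$, then by (S1) its name does not occur at $c$. So at most four colors of $c$ are live or conflict with one of $\alpha,\beta,\beta'$. Let $\delta$ be another color of $c$. Take $pc$, colored $\alpha$ and $\delta$, as the root of $G_2$, and give $r$ the colors $\beta,\beta'$ and a dummy. By $(\dagger)$ with $v=c$, the graph $G_2$ has a coloring. This contradiction proves the claim.

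Add to $G_1$ an edge $pr$ with matching $M$. The resulting graph has no corner, so we can color it. If $p$ and $r$ receive live colors with different names, extend to $G_2$ with $c$ dead. Otherwise $Q$ cannot be violated, and we color $G_2$ with an added empty edge $pr$ as its root.

\case{(6) Removing a vertex of $C$.}

Let $y,x,v,z$ be consecutive on $C$, where possibly $z=y$, and let $O$ be the path $C-\{x,v\}$. Let $x=u_0,u_1,\dots,u_k,u_{k+1}=z$ be the neighbors of $v$ in order. The face $F_j$ between $vu_j$ and $vu_{j+1}$ is a triangle or a square $vu_jb_ju_{j+1}$. By (1), (4) and (5), we have $k\ge1$, the vertices $u_1,\dots,u_k$ and $b_j$ are off $C$, and no $b_j$ is adjacent to $v$. Put $U=\{u_0,\dots,u_k\}$. The only edges inside $U$ are the edges $u_ju_{j+1}$ for which $F_j$ is a triangle.

No square contains three vertices of $U$. Otherwise these form a path $u_{j-1}u_ju_{j+1}$, so $u_j$ has degree 3 and lies in just one square. We could then delete $u_j$, add an empty edge $u_{j-1}u_{j+1}$, and color $u_j$ last.

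Any three vertices of a square form a path. Together with (4), this gives the following.
\begin{itemize}
\item[$(**)$] No square has four vertices in $U\cup O$ and contains $xy$. If a square has three vertices in $U\cup O$, and no edge among these three joins $U-x$ to $O$, then it is the root square.
\end{itemize}

Reserve a set $R$ of two colors of $v$ compatible with $x$. Delete from the lists of $u_1,\dots,u_k$ the colors that conflict with $R$; at least three remain in each. When $v$ is removed, we {\it replace} a square $F_j$ as follows.
\begin{itemize}
\item If at most one color of $R$ is live in $F_j$, choose three names not used by $R$. Add a vertex $s_j$ with these three names as its list. Join it to $u_j,b_j,u_{j+1}$, with conflicts between equal names.
\item If both colors of $R$ are live and $j<k$, then by (S1) their names no longer occur at $u_j$ or $u_{j+1}$. Add an edge $u_ju_{j+1}$ that forbids the at most two pairs of colors having the other two names.
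\end{itemize}
In both cases, a coloring of the new graph does not violate $F_j$, whichever color of $R$ is given to $v$. The vertices $s_j$ lie on the new outer cycle and in no square.

\smallskip
{\bf (6a) Some $u_i$ with $1\le i\le k$ has a neighbor $q$ on $O$.} Take $i$ smallest. The path $vu_iq$ splits $G$ into $G_1$, which contains $xy$, and $G_2$. Remove $v$ from $G_1$ and replace the squares among $F_0,\dots,F_{i-1}$. By $(**)$, the result satisfies (H1) with $I=\{u_i\}$, and also (H2). Color it. Then color $G_2$ with root $u_iq$, giving $v$ the list $R$ and a dummy, and giving $u_{i+1},\dots,u_k$ their original lists. This is possible by $(\dagger)$, applied to $u_i$. Together these color $G$.

\smallskip
{\bf (6b) There is no such $u_i$.} Then $F_k$ is a square; write $b=b_k$. If at most one color of $R$ is live in $F_k$, remove $v$ and replace all the squares $F_j$. By $(**)$, the result has no corner and satisfies (H2). Color it, and give $v$ a color of $R$ compatible with $z$.

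So let both colors of $R$ be live in $F_k$. Delete from $L(b)$ the live colors with the other two names. Remove $v$ and replace the squares $F_j$ with $j<k$. Now $b$ is on the outer cycle and has at least three colors. By $(**)$, (H1) holds with $I=\{b\}$, and (H2) holds unless the root square is $yxu_1b$. Assume that it is not, and take a coloring.

If both colors of $R$ are compatible with $z$, give $v$ one that does not violate $F_k$. Otherwise $z$ conflicts with one of them, and we give $v$ the other. If $z$ is live, then by (S1) the vertices $v$ and $z$ carry the two names of $R$. A violation would then require one of the other two names at $b$, which is impossible. So $G$ is colored.

\smallskip
{\bf (6c) As in (6b), but the root square is $yxu_1b$.} Return to the original graph and lists. The neighbors of $x$ are $y,v,u_1$. Give $b$ a color that is compatible with $y$ and makes a violation of the root square impossible. If $z\ne y$, color the part bounded by $O$ and $b$, with root $by$, by $(\dagger)$. Give $v$ a color compatible with $x$ and $z$.

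Delete from the lists of $u_1,\dots,u_k$ the colors that conflict with $v$. Also delete from $L(u_1)$ the color that conflicts with $x$, and from $L(u_k)$ the color that violates $F_k$. If $k=1$, some remaining color of $u_1$ is compatible with $b$, and we are done. If $k\ge2$, every $u_j$ keeps three colors. Replace the squares among $F_1,\dots,F_{k-1}$ by vertices $s_j$, taking for $R$ the single color of $v$. Color $u_1$ compatibly with $b$, and color the remaining part, with root $bu_1$, by $(\dagger)$ applied to $b$.

In every case $G$ has a coloring, a contradiction. \qed

\begin{prop}\label{clique}
Let $H$ be a 2-connected plane graph with lists of size 5 in which every face, including the outer one, is a triangle or a square. Let $T$ be a clique that has at most two vertices or bounds a triangular face. Then any compatible colors on $T$ extend to a coloring of $H$.
\end{prop}

\pf Make a face containing $T$ the outer face. If it is a triangle, color it greedily and proceed as in (1) above. If it is a square, color an edge of it that contains $T$ and take this edge as the root. Delete at most two colors at a third vertex so that the outer square cannot be violated. Only this vertex can be poor, and Theorem \ref{core} applies with $I=V(C)$. \qed

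\section{Components of small vertices}

We prove Theorem \ref{general} in a form that is closed under our reductions. A {\it system} is a plane graph $G$ with a set $X$ of {\it small} vertices, each of degree 4 and with a list of size 4, such that $G[X]$ has no octahedral component. The other vertices are {\it big} and have lists of size 5. Every edge between big vertices carries a matching. A {\it component} always means a component of $G[X]$.

For each component $K$ and each neighbor $w$ of $K$, all five colors of $w$ have distinct {\it names}, and some of these colors are declared {\it live}. Names and liveness depend on $K$. A coloring of the big vertices {\it blocks} $K$ if all neighbors of $K$ are live, and $K$ has no proper coloring from its lists in which every vertex avoids the names on its big neighbors. By Theorem \ref{gallai}, we may always declare a color of $w$ dead if its name is missing from the list of a neighbor of $w$ in $K$. We assume that this has been done.

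An edge between two neighbors of $K$ is {\it exact} if colors conflict on it precisely when they have the same name. It is {\it inert} if no two live colors of its ends conflict or have the same name. Both properties survive when further colors are declared dead. Two distinct neighbors of $K$ are {\it consecutive} if some face boundary contains a walk between them whose interior is nonempty and lies in $K$. The last requirement on a system is that
\begin{center}
consecutive neighbors of a component are joined by an exact or inert edge.
\end{center}
Adding edges between big vertices does not change which pairs are consecutive.

\begin{theo}\label{system}
In every system, any compatible colors on a clique $T$ of at most three big vertices extend to a coloring of all big vertices that blocks no component.
\end{theo}

This implies Theorem \ref{general}. Components containing a vertex of degree less than 4 can be deleted and colored last, by Theorem \ref{gallai}. Shrink the lists to sizes 4 and 5, and let each color be its own name. Join nonadjacent consecutive neighbors by ordinary edges, drawn alongside their walks. This gives a system in which all edges between big vertices are exact.

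For the rest of this section, consider a counterexample to Theorem \ref{system} with $|X|$ smallest, and subject to this with $|V(G)|$ smallest. No clique of at most three big vertices separates $G$, since we could color a side containing $T$ first and the other side afterwards. In particular, $G$ is connected. Every component is a Gallai tree, since otherwise it is never blocked and can be deleted.

Suppose that some component $K$ has at least two vertices. Let $J$ be the subgraph induced by its neighbors. Contracting $K$ shows that $J$ is outerplanar. As $K$ is a planar Gallai tree, every non-cut vertex of $K$ has at most three neighbors in $K$, and hence has a big neighbor.

\begin{lem}\label{polygon}
The graph $J$ is a cycle of length at least 4. The blocks of $K$ are edges and odd cycles, and each cycle of $K$ bounds a face. In the cyclic order of the edges leaving $K$, those going to the same vertex of $J$ are successive.
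\end{lem}

\pf We first show that for every clique $Z$ of $J$, possibly empty,
\begin{itemize}
\item[$(\ddagger)$] different components of $J-Z$ lie in different components of $G-K-Z$.
\end{itemize}
Let $P$ be a path in $G-K-Z$ with ends $a,b\in V(J)$ and no inner vertex in $J$. List in cyclic order the edges that leave $K$ into the face of $K$ containing $P$. Their ends form a closed walk in $J$, which splits into two walks from $a$ to $b$. After $K$ is contracted, these walks lie on opposite sides of a cycle formed by $P$ and $K$. The clique $Z$ lies on one side, so one of the walks avoids it. This proves $(\ddagger)$.

Let $Z$ be a clique of $J$ with $|Z|\le2$. Call a component $W$ of $J-Z$ {\it pendant} if the component $Y$ of $G-K-Z$ containing $W$ is disjoint from $T$. In this case color $G-K-Y$ by minimality. By $(\ddagger)$, this colors all of $J-W$. Call a color of $w\in W$ {\it safe} if it prevents $K$ from being blocked, whatever the colors of $W-w$. No safe color is compatible with the colors on $Z$. Otherwise we could make $Z+w$ a clique by empty edges drawn through $K$, and extend to $G[Y\cup Z]$ by minimality.

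Every vertex of $J$ has a dead color, and dead colors are safe. Taking $Z=\emptyset$, we see that $J$ is connected. Consider a cycle of $K$ and its side not containing $J$. If this side contained vertices of $K$, one farthest from the cycle would be a non-cut vertex of $K$ and would have a big neighbor there. So the cycle bounds a face, and no block of $K$ is $K_4$.

Suppose that $J$ is neither complete nor a cycle. Being outerplanar, it has a separating clique of size at most 2. So a pendant set $W\ne V(J)$ exists. Choose one of minimum size. We may assume that every vertex of $Z$ has a neighbor in $W$. By minimality and $(\ddagger)$, the graph $J[W\cup Z]$ has no separating clique of size at most 2, so it is an edge or a cycle. If $|W|\ge2$, then $|Z|=2$, since otherwise we could move a vertex from $W$ to $Z$.

Thus either $|W|=1$, or $W$ is a path $w_1\dots w_\ell$ with $\ell\ge2$ whose only edges to $Z$ are one at $w_1$ and one at $w_\ell$. If $\ell\ge3$, a dead color of $w_2$ is compatible with $Z$. Hence $|W|\le2$.

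Let $K'$ be a minimal connected induced subgraph of $K$ containing all neighbors of $W$ in $K$. Every non-cut vertex of $K'$ has a neighbor in $W$. Color $K-K'$ greedily, in order of decreasing distance from $K'$. Suppose that $s\in V(K')$ is adjacent to $w\in W$ and has $h$ neighbors in $K'\cup W$. Then $s$ retains at least $h$ colors. Fix $h$ of them. By Theorem \ref{gallai}, each color of $w$ whose name is not among these is safe, and there are at least $5-h$ such colors. Therefore $h\ge3$ if $|W|=1$, and $h=4$ if $|W|=2$.

It follows that every non-cut vertex of $K'$ has degree 2 in $K'$. So an end block of $K'$ is a cycle. Let $s,s'$ be adjacent non-cut vertices on it. The graph $K''=K'-\{s,s'\}$ is connected, is adjacent to both $s$ and $s'$, and contains a third non-cut vertex of $K'$. If $|W|=2$, then $s,s',K'',w_1,w_2$ form a $K_5$-minor.

If $W=\{w\}$, let $F=(J-w)\cup(K-K')$. The graph $J-w$ is connected. Each component of $K-K'$ contains a non-cut vertex of $K$, and this vertex has a neighbor in $J-w$. So $F$ induces a connected graph. It is adjacent to $w$, and to every non-cut vertex of $K'$. Thus $s,s',K'',w,F$ form a $K_5$-minor.

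These contradictions show that $J$ is complete or a cycle. In particular, $J$ has no cut vertex. The edges from $K$ to one vertex $w$ are therefore successive, since otherwise a cycle through $w$ and $K$ would separate $J-w$.

Go once around $K$ and count the {\it changes} of the big end of the leaving edges. There are at most $|V(J)|$ of them. A leaf of $K$ gives two changes, and a non-cut vertex on a cycle gives one. So every end block gives at least two. If $|V(J)|\le3$, then $K$ must be a triangle with one change at each vertex. Then $K$ is octahedral, which is excluded. \qed

\begin{lem}\label{single}
Every component is a single vertex.
\end{lem}

\pf Let $K$ and $J$ be as above. For $s\in V(K)$, let $N(s)$ be its set of big neighbors. If $s$ is a leaf of $K$, then $N(s)$ is a path of three vertices in $J$. The {\it center} of this path has no other neighbor in $K$.

Call a coloring of $J$ {\it bad} if it blocks $K$, and write $\bar w$ for the name of the color of $w$. In a bad coloring, consecutive vertices have different names. By Theorem \ref{gallai}, each $L(s)$ is partitioned into the names on $N(s)$ and the sets $L(B)$ of the blocks $B$ containing $s$. Here $|L(B)|$ is 1 for an edge and 2 for a cycle. Conversely, live colors with such a partition block $K$.

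For adjacent $s,s'\in V(K)$, fix an involution $\pi_{ss'}$ of the set of all names that exchanges $L(s)\setminus L(s')$ with $L(s')\setminus L(s)$ and fixes everything else. In a bad coloring it fixes each element of $L(B)$, where $B$ is the block containing $ss'$. It also fixes each name on $N(s)\cap N(s')$.

We shall delete or shrink $K$ and draw noncrossing diagonals of $J$ in its place. The diagonals are new edges, because $J$ is induced. The outcome will be a system with fewer small vertices, in which every bad coloring has a conflict or blocks a component. This contradicts minimality. We use three tools. Sums of names are taken in the free abelian group on the names.

\begin{itemize}
\item[(A)] Let $b\in V(J)$, and let $Y$ be a set of vertices of $J$ neither equal nor consecutive to $b$. Suppose there are injections $\tau_w$, defined on the live names of $b$, such that every bad coloring has $\bar w=\tau_w(\bar b)$ for some $w\in Y$. Then delete $K$ and add diagonals $bw$ with these conflicts.

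\item[(B)] Let $a,b,c,d$ be distinct and in cyclic order on $J$, and suppose that $\bar a+\bar b+\bar c+\bar d$ is the same in all bad colorings. Add those of $ab,bc,cd,da$ that are missing, as exact edges. If the sum consists of four different names, replace $K$ by one small vertex with these names as its list, joined to $a,b,c,d$. Otherwise a repeated name must sit on opposite vertices. The possible pairs $(\bar a,\bar c)$ then form a matching, and (A) applies.

\item[(C)] Let $a,b,c,d$ be in cyclic order on $J$, and suppose that $\bar a+\bar b-\bar c-\bar d$ is the same in all bad colorings. Assume that the four vertices are distinct, or that $b=c$ and $a,d$ are distinct and not consecutive. If $b=c$, the possible pairs $(\bar a,\bar d)$ form a matching, and (A) applies. Otherwise add the missing sides as in (B). If the constant is 0, then $\bar a=\bar c$. If it is $\gamma-\delta$, then $(\bar a,\bar c)=(\gamma,\delta)$ or $\bar a=\bar c\notin\{\gamma,\delta\}$. In both cases (A) applies. In the remaining case the constant involves four different names, and (B) applies.
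\end{itemize}

When we list the ends of the edges leaving $K$ in their cyclic order, two successive entries that belong to different vertices of $K$ may coincide.

\case{(1) $K$ is $K_2$ or $K_{1,3}$.}

If $K$ is an edge $ss'$ and $u$ is the center of $N(s)$, then $\pi_{ss'}(\bar u)$ occurs on $N(s')\setminus N(s)$. If $K=K_{1,3}$, let $m$ be its vertex of degree 3, let $N(m)=\{c\}$, and let $s$ be the leaf opposite to $c$ at $m$. Then $\pi_{sm}(\bar c)$ occurs on $N(s)$, and the centers of the other two leaves separate $c$ from $N(s)$ on $J$. In both cases (A) applies.

\case{(2) A leaf $s$ has a neighbor $m$ of degree 2 in $K$.}

Let $n$ be the other neighbor of $m$ in $K$. Write $N(s)=\{x,u,y\}$ with center $u$, $N(m)=\{c,d\}$, and $\pi=\pi_{sm}$.

First suppose that the order is $y,u,x,c,d$. Then $\pi(\bar d)$ occurs on $N(s)-c$. The branch of $K$ at $n$ contains an end block, so it gives at least two changes between $d$ and $y$. Hence (A) applies to $d$.

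By symmetry we may now assume that the order is $c,x,u,y,d$. If $c\ne x$, add a diagonal $uc$ on which each name $\gamma$ at $u$ conflicts with $\pi(\gamma)$ at $c$. If $d\ne y$, do the same for $d$. In a bad coloring without conflicts, $\pi(\bar u)$ is not in $L(sm)$ and differs from $\bar c$ and $\bar d$. So $L(mn)=\{\pi(\bar u)\}$.

Replace $K$ by $K'=K-\{s,m\}$, join $u$ to $n$, and rename the colors of $u$ by $\pi$. Every bad coloring without conflicts now blocks $K'$. This component is not octahedral, since $u$ has only one neighbor in it.

It remains to check the edges from $u$ to its two consecutive vertices. On one side, that vertex is $c$ if $c$ has a neighbor in $K'$. Otherwise it is the next vertex of $J$ beyond $c$, and we join it to $u$ by an exact diagonal. The other side is symmetric. The diagonals $uc$ and $ud$ are exact for the new names. So a problem can arise only if $D=L(s)\setminus L(m)$ is nonempty and, say, $c=x$. In a bad coloring, the names of $D$ then occur on $N(s)\setminus N(m)\subseteq\{u,y\}$.

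{\bf (2a) $d=y$ or $|D|\ge2$.} In every bad coloring the old name $\bar u$ lies in $D$. Declare the other colors of $u$ dead. The old names of its live colors lie outside $L(m)$, and their new names lie outside $L(s)$. The live names on $N(s)\cap N(m)$ lie in $L(s)\cap L(m)$. So the old edges from $u$ to these vertices are inert.

{\bf (2b) $d\ne y$ and $D=\{\delta\}$.} We work with the old names. In a bad coloring without conflicts, $\pi(\bar d)$ occurs on $N(s)$, but not on $x$ or $u$. So $\bar d=\pi(\bar y)$. Since $d$ and $y$ are consecutive, this forces $\bar y=\delta$. Hence $\bar u\ne\delta$ and $\pi(\bar u)=\bar u$, so we need not rename $u$. Declare dead the color of $u$ named $\delta$, and all colors of $d$ except the one named $\pi(\delta)$. Then $ux$ is still exact or inert, and $ud$ is inert. Any further diagonal at $u$ is made exact for the old names.

\case{(3) $K$ has two cherries.}

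A {\it cherry} is a pair of leaves with a common neighbor. Suppose that $K$ has cherries at two different vertices. We also include $K=K_{1,4}$, whose leaves we split into two successive pairs. In either case the two cherries do not interleave around $K$.

Let $\{s,s'\}$ be one of them, with common neighbor $m$ and centers $u,u'$. Let $A$ be the path of $J$ from $u$ to $u'$ that avoids the centers of the other cherry. All big neighbors of the other cherry lie outside $A$. Let $b$ be the neighbor of $u$ on $A$. It is an inner vertex of $A$.

If $N(s)$ and $N(s')$ meet, they meet in $b$. Put $\Gamma=L(s)\cap L(s')$. Since $L(sm)\ne L(s'm)$, each $\gamma\in\Gamma$ occurs on $N(s)\cup N(s')$ in every bad coloring. If $N(s)$ and $N(s')$ are disjoint, put $\Gamma=L(m)$. For each $\gamma\in\Gamma$, in every bad coloring, $\pi_{sm}(\gamma)$ occurs on $N(s)$ or $\pi_{s'm}(\gamma)$ occurs on $N(s')$. In both cases $b$ has at most $|\Gamma|$ live colors.

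Take the vertex $b$ of the cherry with the smaller set $\Gamma$. Map its live names injectively into the set $\Gamma$ of the other cherry. Then (A) applies, with $Y$ the set of big neighbors of the other cherry.

\case{(4) None of the previous cases applies.}

Cases (1)--(3) cover all stars. They also cover all other trees, as we see by looking at the two ends of a longest path. So $K$ has a cycle. At most one vertex of $K$ is the common neighbor of a cherry. Root $K$ at that vertex, or anywhere if there is none. Let $B$ be a cycle with no cycle below it, and let $p$ be its vertex nearest to the root. By (2) and (3), nothing is attached in $K$ to any other vertex of $B$ except possibly one leaf.

{\bf (4a) Two adjacent vertices of $B$ have degree 2 in $K$.} Let their big neighbors be $a,b$ and $c,d$, in this order. Subtracting the partitions of their lists shows that $\bar a+\bar b-\bar c-\bar d$ is constant. The remainder of $K$ gives a change, so $a\ne d$. If $b=c$, then $a$ and $d$ are not consecutive, because $|V(J)|\ge4$. So (C) applies.

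\smallskip
Otherwise choose adjacent $m,m'\in V(B)-p$ such that $m$ has a leaf $s$. The {\it rest} is the part of $K$ other than $m,m'$ and their leaves. If the rest is the single vertex $p$, then $m'$ has a leaf too, and we use the pair $m',p$ in place of $m,m'$. Thus we may assume that the rest gives at least two changes. Let $N(m)=\{c\}$, and let $u$ be the center of $N(s)$.

\smallskip
{\bf (4b) $m'$ has no leaf.} Let $N(m')=\{b,b'\}$. If the order is $c,N(s),b,b'$, then $\pi_{mm'}(\bar c)$ occurs on $b$ or $b'$, and (A) applies to $c$.

So let the order be $x,u,y,c,b,b'$, where $N(s)=\{x,u,y\}$. The partitions at $s,m,m'$ show that
\[
\bar x+\bar u+\bar y-\bar c+\bar b+\bar b'
\]
is constant. If $c=y$ or $c=b$, four distinct vertices remain in this sum, and (B) applies. Assume that $c\notin\{y,b\}$.

If $L(m)\subseteq L(s)\cup L(m')$, then $\bar c$ occurs on $N(s)\cup\{b,b'\}$. It does not occur on the consecutive vertices $y$ and $b$, so (A) applies to $c$. Otherwise choose $\delta\in L(m)\setminus(L(s)\cup L(m'))$ and $\varepsilon\in L(m')\setminus L(m)$. Every bad coloring has $\bar c=\delta$ and $\varepsilon\in\{\bar b,\bar b'\}$. Add a diagonal $cb'$ that forbids the pair $(\delta,\varepsilon)$. Then $\bar b=\varepsilon$, so $\bar x+\bar u+\bar y+\bar b'$ is constant, and (B) applies.

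\smallskip
{\bf (4c) $m'$ has a leaf $s'$.} Let $N(m')=\{c'\}$, and let $u'$ be the center of $N(s')$. In a bad coloring, $\beta=\pi_{s'm'}(\bar u')$ equals $\bar c'$ or lies in $L(B)$. The first alternative is impossible if $c'\in N(s')$. In the second, $\pi_{sm}(\beta)$ occurs on $N(s)-c$. So (A) applies to $u'$ whenever $N(s)-c$ is disjoint from $N(s')\cup\{c'\}$.

This holds if the edge $mc$ comes between $s$ and $s'$. By symmetry we may therefore assume that the order is $c,y,u,x,x',u',y',c'$, where $N(s)=\{y,u,x\}$ and $N(s')=\{x',u',y'\}$. Disjointness also holds if $x\ne x'$, so let $x=x'$.

If $c=y$, the partitions at $s,m,m',s'$ show that $\bar u'+\bar y'-\bar c'-\bar u$ is constant, and (C) applies. The case $c'=y'$ is symmetric.

Finally, let $c\ne y$ and $c'\ne y'$. Rename the colors of $u$ by $\pi_{sm}$ and those of $u'$ by $\pi_{s'm'}$. Add exact diagonals $uc$, $u'c'$ and $uu'$. In a bad coloring without conflicts, the new names at $u$ and $u'$ are the two elements of $L(B)$. Delete $B-p$ and its leaves, and join $p$ to $u$ and $u'$. Every such coloring blocks the resulting component, which is not octahedral. The vertices now consecutive to $u$ are $u'$ and either $c$ or a vertex beyond $c$. In the latter case add an exact diagonal, and do the same for $u'$. This gives a system with fewer small vertices. \qed

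\noindent{\bf Proof of Theorem \ref{system}.} Clearly the counterexample has at least four vertices. By Lemma \ref{single}, the set $X$ is independent. Let $s$ be small, and let $a,b$ be consecutive neighbors of $s$. The triangle $sab$ bounds a face, since otherwise the clique $\{a,b\}$ would separate $G$. So deleting $s$ leaves a face bounded by a 4-cycle.

Make this face a square whose set of names is $L(s)$. It is violated exactly when $s$ is blocked. Both exact and inert edges satisfy (S1). In the situation of (S2) neither edge is inert, so both are exact, and (S2) holds.

As no big vertex separates $G$, the graph $G-X$ is 2-connected. Triangulate its other faces by empty edges. If $|T|=3$, then $T$ does not separate $G$, so it bounds a triangular face. Proposition \ref{clique} now gives the required coloring. \qed

\section{$G$ is 4-connected}

\noindent{\bf Proof of Theorem \ref{main}.} Let $G$ be a 4-connected planar graph, and let $X$ be its set of vertices of degree 4. All other vertices have degree at least 5. Suppose that $G[X]$ has an octahedral component. Its three neighbors do not separate $G$, so $G$ has six vertices. But then these neighbors have degree at most 4 and belong to $X$, a contradiction. By Theorem \ref{general}, $G$ is $f_5$-list colorable.

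For the second assertion we use Gutner's construction \cite{Gu}, arranged so that it is 4-connected. Take nonadjacent vertices $x,y$ with disjoint lists of size 4 that avoid the colors $1,2,3,4$. For each of the 16 pairs $(\alpha,\beta)\in L(x)\times L(y)$, add a vertex $w$ and two triangles $p_iq_ir_i$, $i=1,2$, as follows.
\begin{itemize}
\item $w$ is adjacent to $x,y$ and has the list $\{\alpha,\beta,1,2\}$.
\item $p_i$ is adjacent to $x,y$ and has the list $\{\alpha,\beta,3,4\}$.
\item $q_i$ is adjacent to $x,w$ and has the list $\{\alpha,i,3,4\}$.
\item $r_i$ is adjacent to $y,w$ and has the list $\{\beta,i,3,4\}$.
\end{itemize}
Arrange the 16 copies cyclically, and join $p_2$ in each copy to $p_1$ in the next. The result is a plane triangulation in which every triangle bounds a face, so it is 4-connected. Suppose that $x$ and $y$ are colored $\alpha$ and $\beta$. In the corresponding copy, $w$ receives a color $i\in\{1,2\}$, and only the colors 3 and 4 remain for the triangle $p_iq_ir_i$. \qed

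\noindent{\bf Remark.} Octahedral components must be excluded in Theorem \ref{general}. In the example of \cite[Section 5]{CPTV}, delete all vertices $z$ and the color 6. Each triangle $w_1w_2w_3$ becomes an octahedral component. It still forbids the same coloring of the triangle around it, because only the colors 4 and 5 then remain for it. So we obtain a 3-connected planar graph of minimum degree 4 that is not $f_5$-list colorable.

\section{Open problems}

By the last remark, the answer to our first question is at least 6.

\begin{prob}
What is the least $k$ such that every 3-connected planar graph of minimum degree at least 4 is $f_k$-list colorable?
\end{prob}

Our proof uses the fact that the vertices with lists of size 4 have degree at most 4. We do not know whether this is necessary when they are pairwise nonadjacent.

\begin{prob}
Is every planar graph $L$-colorable if the lists have size 4 on an independent set and size 5 elsewhere?
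\end{prob}

Finally, although we used arbitrary matchings on many edges, conditions (S1) and (S2) reflect special properties of lists.

\begin{prob}
Does Theorem \ref{main} hold for correspondence colorings?
\end{prob}

\begin{thebibliography}{99}
\bibitem{Bo} O. V. Borodin, Criterion of chromaticity of a degree prescription (in Russian), in: Abstracts of the IV All-Union Conference on Theoretical Cybernetics, Novosibirsk, 1977, 127--128.
\bibitem{CPTV} D. W. Cranston, A. Pruchnewski, Zs. Tuza and M. Voigt, List colorings of $K_5$-minor-free graphs with special list assignments, J. Graph Theory 71 (2012), 18--30; arXiv:1105.2532.
\bibitem{DLM} Z. Dvo\v{r}\'ak, B. Lidick\'y and B. Mohar, 5-choosability of graphs with crossings far apart, J. Combin. Theory Ser. B 123 (2017), 54--96.
\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, J. Combin. Theory Ser. B 129 (2018), 38--54.
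\bibitem{DS} Z. Dvo\v{r}\'ak and E. Smith-Roberge, Weak degeneracy with availability for planar graphs, arXiv:2611.25850.
\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, Congr. Numer. 26 (1979), 125--157.
\bibitem{Gu} S. Gutner, The complexity of planar graph choosability, Discrete Math. 159 (1996), 119--130.
\bibitem{Hu} J. P. Hutchinson, On list-coloring outerplanar graphs, J. Graph Theory 59 (2008), 59--74.
\bibitem{JXXZ} Y. Jiang, H. Xu, X. Xu and X. Zhu, Degree-truncated choosability of planar graphs, arXiv:2406.06035.
\bibitem{KSW} A. V. Kostochka, M. Stiebitz and B. Wirth, The colour theorems of Brooks and Gallai extended, Discrete Math. 162 (1996), 299--303.
\bibitem{Th} C. Thomassen, Every planar graph is 5-choosable, J. Combin. Theory Ser. B 62 (1994), 180--181.
\bibitem{Vi} V. G. Vizing, Vertex colorings with given colors (in Russian), Metody Diskret. Analiz. 29 (1976), 3--10.
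\bibitem{Vo} M. Voigt, List colourings of planar graphs, Discrete Math. 120 (1993), 215--219.
\bibitem{Wa} K. Wagner, \"Uber eine Eigenschaft der ebenen Komplexe, Math. Ann. 114 (1937), 570--590.
\bibitem{Zh} H. Zhou, Degree-truncated DP-colouring of $\{K_4,K_{2,t}\}$-minor-free graphs, arXiv:2610.36586.
\bibitem{ZZZ} H. Zhou, J. Zhu and X. Zhu, Degree-truncated choosability of graphs, arXiv:2507.10453.
\end{thebibliography}

\end{document}
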